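\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\ee}[1]{{\bf #1}}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\g}{\mathfrak g}
\newcommand{\RG}{{\rm R}\Gamma}
\newcommand{\RHom}{{\rm R}\mathcal{H}om}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Car}{Car}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Ext}{Ext}
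\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Strict shifted symplectic forms on derived Quot-stacks]{Strict shifted symplectic forms on derived Quot-stacks\\ -- Dg manifolds with ghosts --}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Negatively shifted symplectic forms on quotients of quasi-projective derived schemes by reductive groups are strictified globally. Each such form is shown to be the differential of a global $1$-form on a dg manifold. Once generators of degree $1$ (ghosts) are allowed, it can also be made strictly non-degenerate: always if the shift is even, and exactly when a Witt class vanishes if the shift is odd. Thus every derived Quot-stack on a Calabi--Yau fourfold is given by one algebraic solution of the classical master equation in finitely many variables. On every Calabi--Yau manifold of dimension at least $3$ some Quot-stack is shown to have no strict model without ghosts.
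\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

We would like to write the shifted symplectic structure on a moduli stack of sheaves on a Calabi--Yau manifold as one strict form on one finite dimensional algebraic chart. The word \emph{strict} needs an explanation. The form constructed in \cite{PTVV} is closed up to an infinite sequence of homotopies, it is non-degenerate up to homotopy, and it is glued from local pieces by further homotopies. A strict form is a globally defined $2$-form that is closed and non-degenerate in the ordinary sense, as in \cite{AKSZ}. The differential of the chart is then Hamiltonian, and the whole moduli problem is contained in a single function, the global shifted potential.

The search for such descriptions was begun by Borisov, Katzarkov and Sheshmani. In \cite{BKS1} they compare the dg manifolds of \cite{CFK} with derived schemes, and in \cite{BKS2} they show that derived Quot-schemes are dg manifolds. This gives a global chart for the stack. For the symplectic form two steps remain:
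\begin{enumerate}
\item\label{First} Represent the form by a strictly closed global $2$-form on some dg manifold.
\item\label{Second} Make this representative strictly non-degenerate, or find what prevents it.
\end{enumerate}

Locally both steps are known. This is the Darboux theorem of \cite{BBJ}, \cite{BG}. For stacks it was proved on smooth charts in \cite{BBBJ}, and on \'etale charts around points with reductive stabilizers in \cite{Park}. The global results known to us concern stable sheaves on fourfolds, and their charts are not algebraic: the potentials in \cite{BKSY} are $C^\infty$, and the chart in \cite{OT2} is a partially holomorphic approximation to a Darboux chart. In the algebraic category one has a global self-dual resolution of the tangent complex (\cite{OT1} Prop.\ 4.1).

\smallskip

In this paper we carry out both steps globally and algebraically. We work with an $n$-shifted symplectic stack $X=[Z/G]$, where $n<0$, the group $G$ is reductive, and $Z$ is an equivariantly quasi-projective derived scheme (Def.\ \ref{DefQuotient}). There is no stability condition and no assumption on the stabilizers. Step (\ref{First}) is unobstructed.

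\begin{thm} (Thm.\ \ref{Closed}) There is a $G$-equivariant dg manifold representing $Z$, on which the symplectic form of $X$ is represented by $d\lambda$ for a global equivariant $1$-form $\lambda$.\end{thm}

For step (\ref{Second}) we allow the structure sheaf to have finitely many generators in degree $1$. Following the usage in physics we call them ghosts. They come from the trick of Jouanolou \cite{Jou}: a quasi-projective variety $P$ is the base of a bundle of affine spaces $P'\rightarrow P$ with $P'$ affine, and the relative de Rham complex of this bundle resolves $\cO_P$. Thus a dg manifold with ghosts has an affine ambient variety, and yet it represents $Z$ itself, together with all its differential forms (Prop.\ \ref{Invariance}). Our main result is the following

\begin{thm} (Thm.\ \ref{Main}) The symplectic form of $X$ is represented by a strict form on a dg manifold with ghosts of finite type, if and only if $n$ is even or the Witt class of the tangent complex vanishes. Then the generators can be placed in degrees $n-1,\ldots,1$, and the differential is Hamiltonian for a global function $S$ satisfying $\{S,S\}=0$.\end{thm}

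The proof has three parts. We cancel all but finitely many generators. We make the tangent complex strictly self-dual along the classical locus, by adding a contractible complex and changing the form by a homotopy. Then we integrate this homotopy to a change of $\lambda$. The second part is algebraic surgery in the sense of \cite{Ran}. Surgery and the Witt class were brought into this subject by Bouaziz and Grojnowski, who used them on affine charts in \cite{BG}. Algebras with both positive and negative generators model stacks infinitesimally in \cite{Pri}, and strict models for shifted symplectic Lie algebroids are studied in \cite{PS}.

\smallskip

Derived Quot-stacks are quotients of the kind we consider, so we obtain

\begin{thm} (Thm.\ \ref{Quot}) On a projective Calabi--Yau manifold of even dimension $m\geq 4$ every derived Quot-stack, in particular every stack of semi-stable sheaves with a fixed Hilbert polynomial, has a global strict model with ghosts and a global algebraic shifted potential.\end{thm}

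In odd dimensions we get the strictly closed representative and the criterion above. We do not know whether the Witt class vanishes for all Quot-stacks. It does not vanish for all projective $(-1)$-shifted symplectic schemes (Remark \ref{NonZero}).

It is natural to ask whether the ghosts could be removed, so that step (\ref{Second}) would take place within the dg manifolds of \cite{CFK}, \cite{BKS1}. They cannot.

\begin{thm} (Thm.\ \ref{NoGo}) Let $Y$ be a projective Calabi--Yau manifold of dimension $m\geq 3$. Some Quot-stack on $Y$ has no strict model without ghosts. If $m$ is even and the Euler characteristic of $Y$ is not $0$, this is so for the stack of sheaves of length $\ell$, for every $\ell\geq 1$.\end{thm}

For sheaves of finite length the obstruction is a shifted version of the Rozansky--Witten class of the theta graph, in the form given to it by Kapranov \cite{Kap}. We evaluate it by an argument modelled on the Cardy condition (e.g.\ \cite{CW}).

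\subsection*{Notation and conventions}

The \ee{ground field} is $\C$. Differentials have degree $+1$, and all dg algebras are commutative, except for the endomorphism algebras in Section \ref{SecQuot}. The classical truncation of $Z$ is $Z_{\rm cl}$, and $\TT$, $\LL$ stand for tangent and cotangent complexes.

We fix a \ee{reductive group} $G$ with Lie algebra $\g$. In Sections \ref{SecClosed}--\ref{SecStrict} all varieties, sheaves, algebras and morphisms are $G$-equivariant, and $H^j(P,-)$, $\RG(P,-)$ denote the invariant part of cohomology. \ee{A bundle} is an equivariant locally free sheaf of finite rank. We use three consequences of reductivity for an affine $G$-scheme of finite type: bundles are projective objects, each bundle is a direct summand of $V\otimes\cO$ for a representation $V$, and disjoint closed invariant subsets are separated by an invariant function.

A $p$-form has \ee{weight} $p$ and a \ee{degree}. Signs are governed by their sum, so that the de Rham differential $d$ anti-commutes with the internal one. We write $\DR(X)$ for the derived de Rham complex and $F^2\DR(X)$ for its part of weight $\geq 2$. \ee{An $n$-shifted symplectic form} is a class in $H^{n+2}(F^2\DR(X))$ whose weight $2$ component gives an equivalence $\TT_X\rightarrow\LL_X[n]$ (\cite{PTVV} Def.\ 1.18).

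\section{Closed forms on dg manifolds}\label{SecClosed}

\begin{definition}\label{DefQuotient} \ee{A quasi-projective quotient stack} is a stack $X=[Z/G]$, where $Z$ is a derived scheme of finite presentation with a $G$-action, admitting an equivariant morphism $Z\rightarrow\PP(V)$ that is a locally closed immersion on $Z_{\rm cl}$. Here $V$ is a finite dimensional representation.\end{definition}

We fix such a morphism and an invariant open $P\subseteq\PP(V)$ in which $Z_{\rm cl}$ is closed. Sheaves on schemes affine over $P$ will be viewed as sheaves on $P$.

\ee{A Jouanolou torsor} is a torsor $\tau\colon P'\rightarrow P$ under a bundle, such that $P'$ is affine. Such torsors exist. Indeed, choose an invariant subspace $W\subseteq\Sym^kV^*$, $k>0$, whose zero set is the complement of $P$. The morphism $P\rightarrow\PP(W^*)$ is affine, and we pull back the torsor over $\PP(W^*)$ formed by the projectors of rank $1$.

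\begin{definition} (cf.\ \cite{CFK}, \cite{BKS1}) \ee{A dg manifold} is a smooth quasi-projective variety $U$ with a quasi-coherent sheaf $(\cA,\delta)$ of non-positively graded dg algebras, such that $\cA^0=\cO_U$ and, locally on $U$, the graded algebra $\cA$ is free over $\cO_U$ on finitely many generators in each negative degree. \ee{A model of $Z$} is a dg manifold with an affine morphism $U\rightarrow P$ and an equivalence of $\cO_P$-algebras $\cA\simeq\cO_Z$.\end{definition}

For derived Quot-schemes the following fact is the subject of \cite{BKS2}. We need it with a group action.

\begin{proposition} Models of $Z$ exist.\end{proposition}
\begin{proof} Consider $\bigoplus_{k\geq 0}\tau_{\leq 0}{\rm R}\pi_*\cO_Z(k)$, where $\pi\colon Z\rightarrow\Spec\C$. It is a commutative algebra over $\Sym V^*$ in the derived category of representations of $G\times\mathbb G_m$. These representations are semi-simple and the characteristic is $0$, so it is represented by a strict equivariant dg algebra in non-positive degrees (\cite{HA} Thm.\ 4.5.4.7). Let $\cB$ be the associated sheaf of dg algebras on $P$. If $f$ is a homogeneous polynomial of positive degree with $\{f\neq 0\}\subseteq P$, then $\{f\neq0\}\cap Z$ is affine, and the sections of $\cB$ over $\{f\neq 0\}$ compute its algebra of functions. Hence $\cB\simeq\cO_Z$.

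The cohomology sheaves of $\cB$ are coherent, and $\cO_P$ surjects onto the one in degree $0$. Each equivariant quasi-coherent sheaf on $P$ is a union of quotients of bundles. So we can kill cocycles by adding one bundle of generators in each negative degree, as in \cite{CFK} \S2.6. The result is a model with $U=P$.\end{proof}

Differential forms on $X$ are described by the Cartan model. For a dg manifold $\cA$ we put
\[\cC^p(\cA):=\bigoplus_{k}\Omega^{p-k}_{\cA}\otimes\Sym^k\g^*,\]
where $\g^*$ has weight $1$ and degree $1$. The internal differential $D$ is the sum of $\delta$ and the contraction with the action. It is $\cO_U$-linear, and for a model of $Z$ the complex $\cC^p(\cA)$ represents $\Lambda^p\LL_X$. The space of invariant global sections of $\cC^p(\cA)$ is denoted by $\Car^p(\cA)$, and its elements are \ee{Cartan $p$-forms}.

To fix the signs, let $\widehat\cA:=\cA\otimes\Lambda(\g^*)$ be the Chevalley--Eilenberg algebra, with new generators $c$ in degree $1$ and total differential $Q$. Sending $\g^*$ to the forms $dc$ embeds $\Car(\cA)$ into the de Rham complex of $\widehat\cA$. The image is preserved by $d$, and $D$ is the Lie derivative $L_Q=\iota_Qd-d\iota_Q$ (\cite{Yeung} \S2).

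Let $\cA$ be a model of $Z$, and let $P'_\bullet$ be the \v Cech nerve of a Jouanolou torsor. It consists of affine varieties. We define $\DR(\cA)$ as the totalization of the cosimplicial object $\Car(\cA\otimes_{\cO_P}\cO_{P'_\bullet})$. There is a morphism $\Car(\cA)\rightarrow\DR(\cA)$.

\begin{proposition}\label{Cartan} \begin{enumerate}
\item There is an equivalence $\DR(\cA)\simeq\DR(X)$, compatible with the weights and natural in $\cA$.
\item In weight $p$ the morphism $\Car(\cA)\rightarrow\DR(\cA)$ is the morphism from invariant sections of $\cC^p(\cA)$ to $\RG(P,\cC^p(\cA))$. The same holds for each degree of $\cC^p(\cA)$ separately.
\end{enumerate}\end{proposition}
\begin{proof} For an affine dg manifold the Cartan complex computes the de Rham complex of the quotient by a reductive group (\cite{Yeung}, see also \cite{To14} \S5.1). The de Rham complex satisfies smooth descent (\cite{PTVV} \S1.2), and (1) follows.

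For (2) filter $\cC^p(\cA\otimes\cO_{P'_\bullet})$ so that the quotients are $\cC^{p-q}(\cA)\otimes\Omega^q_{P'_\bullet/P}$. Since $\tau$ has local sections, the cosimplicial $\cO_P$-module $\Omega^q_{P'_\bullet/P}$ is locally contractible for $q>0$, and locally homotopy equivalent to $\cO_P$ for $q=0$. All terms of the quotients are direct images from affine varieties. So the quotients with $q>0$ contribute nothing, and the one with $q=0$ is an acyclic resolution of $\cC^p(\cA)$.\end{proof}

\begin{theorem}\label{Closed} Let $X=[Z/G]$ be a quasi-projective quotient stack, let $n<0$ and $\omega\in H^{n+2}(F^2\DR(X))$. There are a model $\cA$ of $Z$, a function $H\in\Car^0(\cA)$ of degree $n+1$ and a form $\lambda\in\Car^1(\cA)$ of degree $n$, such that
\begin{equation}\label{Exact} DH=0,\qquad dH+D\lambda=0,\end{equation}
and $\omega$ is the class of $d\lambda$.\end{theorem}
\begin{proof} Closed $2$-forms of negative degree on a derived Artin stack locally of finite presentation over $\C$ are exact (\cite{To14} \S5.1, \cite{KPS} Prop.\ 3.2, \cite{Park}). This means that $\omega$ is the image of a class in $H^{n+1}(\DR(X)/F^2)$ under the connecting map. A cocycle in $\Car(\cA)/F^2$ of this degree is a pair $H$, $\lambda$ as in (\ref{Exact}), and the connecting map takes it to $d\lambda$. So we have to find $\cA$ for which our class comes from global sections.

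By Proposition \ref{Cartan} there is a spectral sequence
\begin{equation}\label{Spectral} E_1^{t,j}=H^j\left(P,\cA^t\oplus\cC^1(\cA)^{t-1}\right)\Longrightarrow H^{t+j}(\DR(X)/F^2).\end{equation}
It is concentrated in $0\leq j\leq\dim P$, and its row $j=0$ is $\Car(\cA)/F^2$. The other terms of total degree $n+1$ have $t<0$. Hence it is enough to construct a filtered system of models, in whose colimit $E_1^{t,j}=0$ for $t<0<j$.

\smallskip

The sheaf $\cV:=\tau_*\cO_{P'}$ is the union of the bundles $\cV_k$ of functions of degree $\leq k$ on the fibers, and $\cO_P\subseteq\cV_k$ is locally split. For every quasi-coherent $N$ the sheaf $N\otimes\cV$ has no higher cohomology.

Given a model $\cB$, let $F:=\bigoplus_{i<0}\cB^i$, and let $c(F)=F\oplus\delta F$ be the contractible complex of $\cB^0$-modules freely generated by $F$. The inclusion of $F$ gives a morphism of dg algebras $\Sym_{\cB^0}c(F)\rightarrow\cB$. We define
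\[\cB^+:=\cB\underset{\Sym_{\cB^0}c(F)}\otimes\Sym_{\cB^0}c(F\otimes_{\cO_P}\cV).\]
Locally on $P$ this is $\cB\otimes_{\cB^0}\Sym_{\cB^0}c(F\otimes(\cV/\cO_P))$. Therefore, using $\cV_k$ instead of $\cV$, we obtain a model of $Z$, and $\cB^+$ is the colimit of these models. The construction commutes with filtered colimits, so it can be iterated. Starting with any model $\cA_0$ we put $\cA_{s+1}:=\cA_s^+$. Then $\cA_\infty:=\varinjlim\cA_s$ is a filtered colimit of models.

Call a flat $\cA^0_\infty$-module $M$ \emph{soft}, if $M\otimes_{\cA_\infty^0}N$ has no higher cohomology for every quasi-coherent $\cA^0_\infty$-module $N$. For $i<0$ the module $\cA^i_\infty$ is soft. Indeed, $\cA^i_\infty\otimes N$ is the colimit of $\cA^i_s\otimes_{\cA^0_s}N$, and by construction the $s$-th transition map factors through $(\cA^i_s\otimes_{\cA^0_s}N)\otimes_{\cO_P}\cV$.

Let $E^i$ be the module of indecomposable elements of $\cA_\infty$ in degree $i<0$. The kernel of $\cA^i_\infty\rightarrow E^i$ has a finite filtration, whose quotients are sums of direct summands in tensor products of modules $E^b$ with $i<b<0$. By descending induction this kernel is soft. Since $E^i$ is flat, it is soft too.

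Finally, filter $\Omega^1_{\cA_\infty}$ by the submodules generated by differentials of elements of degree $\geq b$. In degree $i<0$ the quotients are $\cA^i_\infty\otimes\Omega^1_{\cA^0_\infty}$ and $\cA^{i-b}_\infty\otimes E^b$ for $i\leq b<0$. They have no higher cohomology, and neither does $\cA^{i-1}_\infty\otimes\g^*$. Cohomology commutes with filtered colimits, so this is the vanishing we needed in (\ref{Spectral}).\end{proof}

\section{Dg manifolds with ghosts}\label{SecGhosts}

Let $\tau\colon P'\rightarrow P$ be a Jouanolou torsor, and let $R$ be the dg algebra of all global relative forms on $P'$ over $P$. We treat $R$ as an algebra of functions: $R^k=\Lambda^kR^1$ has degree $k$ and weight $0$. Elements of $R^1$ will be called \ee{ghosts}.

\begin{definition} \ee{A dg manifold with ghosts} over $\tau$ is a dg $R$-algebra $(A,\delta)$, which as a graded $R$-algebra is isomorphic to
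\begin{equation}\label{Split} R\underset{R^0}\otimes\Sym_{\cO(U)}\Big(\bigoplus_{i<0}E^i\Big).\end{equation}
Here $U$ is a smooth affine variety with a morphism to $P'$, and $E^i$ is a bundle on $U$ placed in degree $i$. In intermediate steps we also allow $U$ to be a filtered limit of such varieties along \'etale morphisms. We say that $A$ is \ee{of finite type}, if $U$ is a variety and almost all $E^i$ vanish.

\ee{The reduction of $A$} is the non-positively graded dg algebra $\overline A:=A/R^1A$. A morphism of dg $R$-algebras is \ee{a weak equivalence}, if it induces a quasi-isomorphism of the reductions.\end{definition}

A model $\cA$ of $Z$ gives a dg manifold with ghosts, namely the algebra of all global sections of $\cA\otimes_{\cO_P}\tau_*\Omega^\bullet_{P'/P}$. We call it \ee{the pullback of $\cA$}. \ee{A model with ghosts} is a dg manifold with ghosts over some $\tau$, together with a chain of weak equivalences connecting it to the pullback of a model.

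Each $A$ localizes to a sheaf on $P$, on which $\delta$ is $\cO_P$-linear. Therefore $\cC^p(A)$, $\Car(A)$, $\widehat A$ and $\DR(A)$ are defined as before, and part (2) of Proposition \ref{Cartan} holds with the same proof. We denote
\[J:=\Spec H^0(\overline A)\subseteq U,\qquad\LL(A):=\cC^1(A)\underset A\otimes\cO(J).\]
Thus $\LL(A)$ is a complex of bundles on $J$:
\[\cdots\longrightarrow E^{-2}|_J\longrightarrow E^{-1}|_J\longrightarrow\Omega^1_U|_J\longrightarrow R^1|_J\oplus(\g^*\otimes\cO_J).\]
The next proposition says that ghosts change neither the stack nor its forms.

\begin{proposition}\label{Invariance} Let $A$ be a model with ghosts. As a sheaf of algebras on $P$ it is equivalent to $\cO_Z$, and $\Car(A)\simeq\DR(X)$ in each weight. Moreover $J=Z_{\rm cl}\times_PP'$, and $\LL(A)$ represents the pullback of $\LL_X$ to $J$.\end{proposition}
\begin{proof} Suppose first that $A$ is the pullback of $\cA$. Locally on $P$, and forgetting the action, $A$ is the tensor product of $\cA$ and the free dg algebra on generators $y_1,\ldots,y_r$ of degree $0$ and their differentials. By the Poincar\'e lemma $\Omega^p_\cA\rightarrow\Omega^p_A$ is a quasi-isomorphism for each $p\geq0$, and hence so is $\cC^p(\cA)\rightarrow\cC^p(A)$. The formula for $J$ is clear. The quotient of $\LL(A)$ by $\cC^1(\cA)|_J$ is the acyclic complex $R^1|_J\rightarrow R^1|_J$.

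Now let $A\rightarrow A'$ be a weak equivalence. We filter $\cC^p(A)$ by the powers of $\g^*$, then by the powers of the ideal $R^1A$, and then by means of the conormal sequence
\[0\longrightarrow R^1\underset{R^0}\otimes\overline A\longrightarrow\Omega^1_A\underset A\otimes\overline A\longrightarrow\Omega^1_{\overline A}\longrightarrow0.\]
This filtration is natural in $A$. It is finite, because the ghosts are odd. Its quotients have the form
\[\Sym^s\g^*\otimes\left(\Lambda^kR^1\otimes_{R^0}\Sym^lR^1\otimes_{R^0}\Omega^q_{\overline A}\right),\]
with the differential acting on the last factor only. The complex $\Omega^q_{\overline A}$ computes $\Lambda^q\LL_{\overline A}$, so $\cC^p(A)\rightarrow\cC^p(A')$ is a quasi-isomorphism of sheaves on $P$. For the same reason $\LL(A)\rightarrow\LL(A')$ is a quasi-isomorphism.

Thus $\DR(A)\simeq\DR(\cA)\simeq\DR(X)$ for every model with ghosts. The terms of $\cC^p(A)$ are direct images from the affine variety $P'$, so $\Car(A)\rightarrow\DR(A)$ is a quasi-isomorphism in each weight.\end{proof}

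\ee{An \'etale neighbourhood of $J$} is an affine \'etale morphism $U'\rightarrow U$ with $U'\times_UJ=J$. Let $I$ be the ideal of $J$, let $\Lambda^h$ be the henselization of $\Lambda:=\cO(U)^G$ along $I^G$, and put $U^h:=\Spec(\cO(U)\otimes_\Lambda\Lambda^h)$. This is a filtered limit of \'etale neighbourhoods.

\begin{lemma}\label{Hensel} Every bundle on $J$ extends to $U^h$, and hence to an \'etale neighbourhood. Given two bundles on $U^h$, every morphism between their restrictions to $J$ extends, and an extension of an isomorphism is an isomorphism.\end{lemma}
\begin{proof} A bundle on $J$ is the image of an invariant idempotent $e$ on some $V\otimes\cO_J$. Lift $e$ to an invariant endomorphism $\tilde e$ over $U^h$. Its characteristic polynomial has coefficients in $\Lambda^h$. After splitting $\Lambda^h$ into a product, it is congruent to $t^a(t-1)^b$ modulo $I^G$. By Hensel's lemma it factors as $f\cdot g$, with coprime $f\equiv t^a$, $g\equiv(t-1)^b$. The kernel of $g(\tilde e)$ is the required extension.

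Morphisms extend by projectivity. If a finitely generated module on $U^h$ vanishes on $J$, it is killed by an invariant function equal to $1$ on $J$, and such a function is a unit in $\Lambda^h$. We apply this to the cokernel of a morphism and then to its kernel.\end{proof}

We will use three ways of modifying a model with ghosts $A$. Each comes with a morphism $A\rightarrow A'$, so Cartan forms on $A$ give Cartan forms on $A'$.
\begin{enumerate}
\item[(i)] For an \'etale neighbourhood $U'$, or for $U'=U^h$, we put $A':=A\otimes_{\cO(U)}\cO(U')$. The derivation $\delta$ extends uniquely. The cohomology of $\overline A$ consists of $\cO(J)$-modules, so $A\rightarrow A'$ is a weak equivalence.
\item[(ii)] Let $K$ be a bundle on $U$ placed in degree $i<0$. Let $N$ be the dg $A$-module freely generated by the graded module $A\otimes_{\cO(U)}K$. It consists of the expressions $x+\delta y$, and $x+\delta y\mapsto y$ is an $A$-linear contraction. By projectivity the graded module $N$ is isomorphic to $A\otimes(K\oplus K[-1])$. So $A':=\Sym_AN$ is a dg manifold with ghosts,\footnote{If $i=-1$, the variety $U$ is replaced with the total space of $K^\vee$.} and $A\rightarrow A'$ is a weak equivalence. The complex $\LL(A')$ is the sum of $\LL(A)$ and $K|_J\overset=\rightarrow K|_J$ in degrees $i$, $i+1$.
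\item[(iii)] For a representation $V$ we put $A':=A\otimes\Sym(V\overset=\rightarrow V)$, with the two copies of $V$ in degrees $0$ and $1$. This is a model with ghosts over the torsor $P'\times V^*\rightarrow P$. The scheme $J$ is replaced with $J\times V^*$, and $\LL(A')$ is the sum of the pullback of $\LL(A)$ and $V\otimes\cO\overset=\rightarrow V\otimes\cO$.
\end{enumerate}
We also need to remove generators. Let $A_+$ be the ideal generated by $R^1$ and all $E^i$ in (\ref{Split}). A monomial contains a bounded number of ghosts, so \emph{the filtration by powers of $A_+$ is finite in each degree}.

\begin{proposition}\label{Finite} Suppose that $\LL_X$ has Tor-amplitude in $[r,1]$, where $r\leq-2$, and let $A$ be the pullback of a model. There are weak equivalences $A\rightarrow A''\leftarrow A'$, where $A'$ is of finite type with generators in degrees $r,\ldots,1$. Given finitely many Cartan forms on $A$, we can choose $A'$ so that their images in $A''$ come from $A'$, together with any finite set of equations among them.\end{proposition}
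\begin{proof} By (i) we can pass to $U^h$. We write $O:=\cO(U^h)$. By the assumption on the amplitude, $\LL(A)$ is exact in degrees $<r$, and the cokernel of $E^{r-1}|_J\rightarrow E^r|_J$ is a bundle. Hence there are decompositions into bundles
\[E^i|_J=C^i\oplus\delta C^{i-1},\qquad i\leq r,\]
with $\delta$ injective on $C^i$ for $i<r$. By Lemma \ref{Hensel} we extend each $C^i$ to $U^h$, and its inclusion to an $O$-linear map $\phi\colon C^i\rightarrow E^i\subseteq A$.

By projectivity there are maps $\nabla\colon C^i\rightarrow A^1\otimes_OC^i$ with $\nabla(fk)=\delta f\otimes k+f\nabla k$. For $i<r$ the formula
\[\psi(k):=\delta\phi(k)-\phi(\nabla k)\]
defines an $O$-linear map $C^i\rightarrow A^{i+1}$. The second term lies in $A_+^2$. Therefore the maps $(\phi,\psi)\colon C^i\oplus C^{i-1}\rightarrow(A_+/A_+^2)^i=E^i$, $i\leq r$, are isomorphisms on $J$. By Lemma \ref{Hensel} they are isomorphisms on $U^h$. Since the $A_+$-adic filtration is finite in each degree, $A$ is freely generated over $R\otimes_{R^0}O$ by
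\[E^i\quad(i>r),\qquad\phi(C^r),\qquad\phi(C^i),\ \psi(C^i)\quad(i<r).\]
The ideal generated by the last group is also generated by the elements $\phi(k)$, $\delta\phi(k)$ for $k\in C^i$, $i<r$. So it is a dg ideal. Let $A''$ be the quotient. It has the form (\ref{Split}) with generators in degrees $r,\ldots,1$.

As $r\leq-2$, the morphism $\overline A\rightarrow\overline{A''}$ is an isomorphism in degrees $0$ and $-1$, hence on $H^0$. On the cotangent complexes restricted to $J$ it is surjective with acyclic kernel. So it is a quasi-isomorphism (\cite{HA} Cor.\ 7.4.3.4).

The algebra $A''$ is finitely generated over $O$, and derivations extend uniquely along \'etale morphisms. Therefore $A''$, its differential, the given forms and the equations are all defined over some \'etale neighbourhood. This gives $A'$, and $A'\rightarrow A''$ is a weak equivalence by (i).\end{proof}

\section{Strict symplectic forms}\label{SecStrict}

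From now on $\omega$ is an $n$-shifted symplectic form on a quasi-projective quotient stack $X$, and $n<0$.

\begin{definition} Let $A$ be a dg manifold, with or without ghosts, having generators in finitely many degrees. \ee{A strict symplectic form} of degree $n$ on $A$ is a form $\sigma\in\Car^2(A)$ of degree $n$, such that $d\sigma=D\sigma=0$ and the contraction with $\sigma$ is an \emph{isomorphism} of graded $A$-modules $\cC^1(A)^\vee\rightarrow\cC^1(A)[n]$. If $A$ is a model with ghosts and $\sigma$ represents $\omega$, we call $(A,\sigma)$ \ee{a strict model with ghosts}.\end{definition}

Since $\Omega^1_{\widehat A}=\cC^1(A)\otimes\Lambda(\g^*)$, a strict form is a $Q$-invariant symplectic form, in the ordinary sense, on the graded manifold with functions $\widehat A$. In particular it defines a Poisson bracket $\{-,-\}$ on $\widehat A$.

\smallskip

We begin with the linear version of our problem. Let $T$ be a bounded complex of bundles on the affine scheme $J=Z_{\rm cl}\times_PP'$. By \ee{a form} on $T$ we mean a cocycle $\beta$ of degree $n$ in $\Lambda^2T^\vee$ that gives a homotopy equivalence $T\rightarrow T^\vee[n]$. It pairs $T^i$ with $T^{-n-i}$. The form is \ee{perfect}, if this map is an isomorphism. \ee{An isometry} is a homotopy equivalence preserving the cohomology classes of the forms.

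A pair $(T,\beta)$ is \ee{metabolic}, if it is isometric to the cone $N\oplus N^\vee[n]$ of a self-dual chain map $N^\vee[n-1]\rightarrow N$, with its tautological perfect form. Isometry classes modulo the metabolic ones form a Witt group. As $2$ is invertible, a pair with zero class in this group is itself metabolic (\cite{Bal} Thms.\ 2.6, 3.5).\footnote{In loc.\ cit.\ morphisms are self-dual up to homotopy. Averaging makes them strictly self-dual.}

\begin{definition} \ee{The Witt class} $w(X,\omega)$ is the class of the pullback of $(\TT_X,\omega)$ in the Witt group of complexes of equivariant bundles on $J$.\end{definition}

Vanishing of $w(X,\omega)$ does not depend on $\tau$. Indeed, a torsor under a bundle on an affine scheme has an invariant section, so any two Jouanolou torsors map to each other over $P$.

\begin{proposition}\label{Linear} Let $T$ be a complex of bundles on $J$ in degrees $-1,\ldots,1-n$, with a form $\beta$. Suppose that $n$ is even or that $(T,\beta)$ is metabolic. Then there is a contractible complex of bundles $K$ in the same degrees, with $K^{-1}=V\otimes\cO_J$ for a representation $V$, such that $\beta\oplus0$ is cohomologous to a perfect form on $T\oplus K$.\end{proposition}
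\begin{proof} First we find a complex $T'$ in the same degrees, carrying a perfect form and isometric to $T$.

Let $n=-2e$. For each $i<e$ add to $T$ the contractible complex consisting of two copies of $(T^{2e-i})^\vee$ in degrees $i$ and $i+1$. It has a tautological chain map to $T^\vee[n]$, and we add this map and its transpose to $\beta$. This changes $\beta$ by a coboundary and does not change $T$ in degrees $>e$. So we can assume that $\beta\colon T^i\rightarrow(T^{2e-i})^\vee$ is surjective for $i<e$.

The subcomplex $N:=T^{>e}$ is isotropic for degree reasons, and now $T/N^\perp=N^\vee[n]$. Hence $\beta$ induces a form on $M:=N^\perp/N$. The complex $M$ lies in degrees $\leq e$ and $M^\vee[n]$ in degrees $\geq e$. So $M$ is homotopy equivalent to a bundle $H^e(M)$ in degree $e$, with a perfect form. It follows that
\[\bigoplus_{i<e}(N^\perp)^i\oplus\delta\left((N^\perp)^{e-1}\right)\subseteq T\]
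is a contractible subcomplex consisting of sub-bundles. It lies in the kernel of $\beta$. Let $T'$ be the quotient. Its terms are $(T^{2e-i})^\vee$ for $i<e$, the bundle $H^e(M)$ for $i=e$, and $T^i$ for $i>e$. The induced form is perfect.

In the metabolic case we have an isometric $T'$ with a perfect form by definition, but it can be too long. Suppose its top degree is $a>1-n$. Then $T'^{a-1}\rightarrow T'^a$ is surjective, and a splitting gives a contractible subcomplex $N$ in degrees $a-1$, $a$. It is isotropic, since $2(a-1)>-n$. The complex $N^\perp/N$ has a perfect form, is isometric to $T'$, and is shorter at both ends. We repeat this until the top degree is at most $1-n$.

\smallskip

Now let $T$ again denote the original complex, and let $T\rightarrow T'$ be an isometry. Let $K_1$ be the sum, over $-1\leq i\leq-n$, of the complexes $T'^i\overset=\rightarrow T'^i$ in degrees $i$, $i+1$. The chain map $T\oplus K_1\rightarrow T'$ is surjective in degrees $\leq-n$. It is surjective also in degree $1-n$, being surjective there on coboundaries and on cohomology. Its kernel $K_2$ is contractible, so $T\oplus K_1\cong T'\oplus K_2$. Then
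\[T\oplus K_1\oplus K_2^\vee[n]\cong T'\oplus\left(K_2\oplus K_2^\vee[n]\right).\]
The right hand side has a perfect form, hyperbolic on the second summand. Its pullback to the left hand side is cohomologous to $\beta\oplus0$, as the two classes agree on the homotopy equivalent subcomplex $T$.

It remains to add a hyperbolic summand $K_3\oplus K_3^\vee[n]$, where $K_3$ is contractible in degrees $-1$, $0$, and $K_3^{-1}$ is a complement of $(K_1\oplus K_2^\vee[n])^{-1}$ in some $V\otimes\cO_J$.\end{proof}

\begin{theorem}\label{Main} Let $(X,\omega)$ be an $n$-shifted symplectic quasi-projective quotient stack, $n<0$. It has a strict model with ghosts of finite type, if and only if $n$ is even or $w(X,\omega)=0$.

In this case the model $(A,\sigma)$ can be chosen with generators in degrees $n-1,\ldots,1$, and with $\sigma=d\lambda$ for a pair $H$, $\lambda$ satisfying (\ref{Exact}). The invariant function $S:=\iota_Q\lambda-H\in\widehat A$ has degree $n+1$ and satisfies
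\[\iota_Q\sigma=dS,\qquad\{S,S\}=0.\]\end{theorem}
\begin{proof} Let $(A,\sigma)$ be a strict model with ghosts, and let $n$ be odd. By Proposition \ref{Invariance} the Witt class is represented by $T:=\LL(A)^\vee$ with the perfect form $\sigma|_J$. Let $N$ be the part of $T$ in degrees $>-n/2$. The form identifies the remaining part with $N^\vee[n]$, and $T$ with the cone of a self-dual map. So $w(X,\omega)=0$.

\smallskip

Conversely, suppose that $n$ is even or $w(X,\omega)=0$. Take $\cA$, $H$, $\lambda$ from Theorem \ref{Closed} and pass to the pullback of $\cA$. The complex $\TT_X$ has Tor-amplitude $\geq-1$, and $\LL_X\simeq\TT_X[-n]$. So $\LL_X$ has Tor-amplitude in $[n-1,1]$. Proposition \ref{Finite} with $r=n-1$ gives a model with ghosts $A$ of finite type, with generators in the required degrees. It carries a pair $H$, $\lambda$ satisfying (\ref{Exact}), and $d\lambda$ represents $\omega$.

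By Proposition \ref{Invariance} the restriction $d\lambda|_J$ is a form on $T:=\LL(A)^\vee$, and $T$ lies in degrees $-1,\ldots,1-n$. Let $K$ be given by Proposition \ref{Linear}. The complex $K^\vee$ is a sum of complexes $K_i\overset=\rightarrow K_i$ in degrees $i$, $i+1$, where $n-1\leq i\leq0$, and $K_0$ comes from a representation. By Lemma \ref{Hensel} and (i) we can assume that the bundles $K_i$ extend to $U$. We apply (ii) to each $K_i$ with $i<0$, and then (iii) to $K_0$. We denote the result again by $A$, and pull back all linear data to the new $J$. The generators still lie in degrees $n-1,\ldots,1$. Now there is an invariant element $h\in\Lambda^2\LL(A)$ of degree $n-1$, such that
\begin{equation}\label{Perfect} d\lambda|_J+Dh\quad\text{is perfect.}\end{equation}

\begin{lemma} There is $\eta\in\Car^1(A)$ of degree $n-1$ with $d\eta|_J=h$.\end{lemma}
\begin{proof} The element $h$ has no component in $\Sym^2\g^*\otimes\cO_J$, which lies in degree $2$. By reductivity it lifts to $h'+h''$ with invariant $h'\in\Omega^2_A$ and $h''\in\Omega^1_A\otimes\g^*$. Disregarding $\g^*$, these have degrees $n-1$ and $n-2$.

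Let $\mathbf e$ be the derivation of $A$ that multiplies each homogeneous element by its degree. The operator $d\iota_{\mathbf e}+\iota_{\mathbf e}d$ multiplies forms on $A$ by their degrees. Put
\[\eta:=\frac{\iota_{\mathbf e}h'}{n-1}+\frac{\iota_{\mathbf e}h''}{n-2}.\]
Then $d\eta-h'-h''$ lies in the image of $\iota_{\mathbf e}$. This image vanishes on $J$, because $\mathbf e$ takes values in $A_+$.\end{proof}

We replace $\lambda$ with $\lambda-D\eta$. Equations (\ref{Exact}) remain true. The form $\sigma:=d\lambda$ changes by $Dd\eta=(D+d)d\eta$, so it still represents $\omega$. By (\ref{Perfect}) it is now perfect on $J$.

Consider the pairing defined by $\sigma$ modulo $A_+$, i.e.\ on $U$. The locus where it degenerates is closed, invariant and disjoint from $J$. Choose an invariant function vanishing on this locus and equal to $1$ on $J$, and invert it by means of (i). Now $\cC^1(A)^\vee\rightarrow\cC^1(A)[n]$ is a morphism of finitely generated projective graded modules that is invertible modulo $A_+$. Lift the inverse. Both composites differ from the identities by endomorphisms of degree $0$ that vanish modulo $A_+$. These are nilpotent, since the $A_+$-adic filtration is finite in each degree. So $\sigma$ is a strict symplectic form.

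\smallskip

On $\widehat A$ the second equation in (\ref{Exact}) reads $dH+\iota_Q\sigma-d\iota_Q\lambda=0$, i.e.\ $\iota_Q\sigma=dS$. Thus $Q$ is the Hamiltonian vector field of $S$. Since $Q^2=0$, the operators $L_Q$ and $\iota_Q$ commute, and
\[QS=\iota_QL_Q\lambda-QH=-\iota_QdH-QH=-2QH=0.\]
This is the equation $\{S,S\}=0$.\end{proof}

\begin{remark}\label{Classical} Let us restrict a strict model to $U$, by sending all generators of non-zero degree to $0$. What remains of $Q$ is an invariant section $s$ of $E:=(E^{-1})^\vee$, with zero scheme $J=Z_{\rm cl}\times_PP'$.

If $n=-2$, the form $\sigma$ gives a non-degenerate quadratic form $q$ on $E$, and $\iota_Q\iota_Q\sigma=QS=0$ gives $q(s)=0$. So $[J/G]$, which is a bundle of affine spaces over $X_{\rm cl}$, is cut out of $[U/G]$ by one isotropic section. If $n=-1$, the form identifies $E$ with $\Omega^1_U$ and $s$ with $d(S|_U)$. So $J$ is the critical locus of one invariant function.\end{remark}

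\begin{remark}\label{NonZero} The Witt class can be non-zero (cf.\ the non-orientable d-critical locus in \cite{Joyce}). Let $L$ be the blow-up of $\C^2$ at the origin. It maps to $\C^2$ and to the resolution $T^*\PP^1$ of $\C^2/\pm1$. For suitably scaled symplectic forms this makes $L$ a closed Lagrangian in $\C^2\times T^*\PP^1$. Let $M$ be the product of a line through the origin and the zero section. The derived intersection $X=L\cap M$ is projective and $(-1)$-shifted symplectic, and its reduced scheme is $\PP^1$. There $\det\LL_X=K_L\otimes K_M$ has degree $-3$. For odd $n$ the determinant of a metabolic complex is a square, and a bundle of affine spaces over $\PP^1$ has the same Picard group as $\PP^1$. Hence $w(X,\omega)\neq0$.\end{remark}

\section{Derived Quot-stacks}\label{SecQuot}

Let $(Y,\cO_Y(1))$ be \ee{a Calabi--Yau manifold}, by which we mean a smooth connected projective variety with a trivialized canonical bundle. Let $m:=\dim Y\geq3$. The derived stack of coherent sheaves on $Y$ is locally of finite presentation (\cite{ToVa}) and has a symplectic form of degree $n=2-m$ (\cite{PTVV}). By \ee{a Quot-stack} we mean a quasi-compact open substack on which the Hilbert polynomial is constant. Semi-stable sheaves with a given Hilbert polynomial form a Quot-stack (\cite{HL} Prop.\ 2.3.1, Thm.\ 3.3.7).

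\begin{theorem}\label{Quot} Every Quot-stack $X$ is a quasi-projective quotient stack, and its symplectic form has a strictly closed representative $d\lambda$ on a dg manifold. If $m$ is even, $X$ has a strict model with ghosts of finite type, with a potential $S$ of degree $3-m$. If $m$ is odd, such a model exists if and only if $w(X,\omega)=0$.\end{theorem}
\begin{proof} Let $F$ be the universal sheaf and $p\colon X\times Y\rightarrow X$ the projection. For $a\gg0$ all sheaves in $X$ are $a$-regular, so ${\rm R}p_*F(a)$ is locally free of some rank $N$. Let $Z$ be its frame bundle. Then $X=[Z/{\rm GL}_N]$, and $Z_{\rm cl}$ is an open subscheme of the Quot-scheme of $\cO_Y(-a)^{\oplus N}$. For $b\gg a$ the map
\[\C^N\otimes H^0(Y,\cO_Y(b-a))\otimes\cO_Z\longrightarrow{\rm R}p_*F(b)|_Z\]
has a locally free target and is surjective on $Z_{\rm cl}$. It defines an equivariant morphism from $Z$ to a Grassmannian. On $Z_{\rm cl}$ this is Grothendieck's immersion (\cite{HL} \S2.2). Now we compose with the Pl\"ucker embedding and apply Theorems \ref{Closed} and \ref{Main}.\end{proof}

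It remains to see that ghosts are needed. We say that $X$ has \ee{a strict model without ghosts}, if it is equivalent to the quotient of some dg manifold by some reductive group, in such a way that $\omega$ is represented by a strict symplectic form.

We put $\cE:=\TT_X[-1]$. The Atiyah class of a perfect complex $M$ on $X$ is a morphism $\cE\otimes M\rightarrow M$, natural in $M$ and compatible with pullbacks. For $M=\cE$ we denote it by $\ad$. The inverse of $\omega$ is a morphism $\gamma\colon\cO\rightarrow\cE\otimes\cE[m]$. We will write morphisms in derived categories as formulas on elements, with the Koszul signs understood. In particular we have the Killing form
\[\kappa\colon\cE\otimes\cE\longrightarrow\cO,\qquad\kappa(a,b)=\tr(\ad_a\ad_b).\]
Let $\mathbf T$ be a torus, $B$ a scheme and $y\colon B\times{\rm B}\mathbf T\rightarrow X$ a morphism. Then $y^*\cE=\bigoplus_\chi\cE_\chi$ is graded by the characters of $\mathbf T$. We define $\phi_\chi\colon y^*\cE\rightarrow\cO_B$ by projecting onto $\cE_0$ and taking the trace of the action of $\cE_0$ on $\cE_\chi$.

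\begin{proposition}\label{Vanishing} If $X$ has a strict model without ghosts, then $\kappa(\gamma)=0$ in $H^m(X,\cO)$, and $(\phi_\chi\otimes\phi_{\chi'})(\gamma)=0$ in $H^m(B,\cO)$ for all $y$, $\chi$, $\chi'$.\end{proposition}
\begin{proof} Let $(U,\cA)$ be the dg manifold, $G$ the group, and $j\colon X\rightarrow[U/G]$ the projection. Since the form is strict, its inverse is an actual section of $\cC^1(\cA)^\vee\otimes\cC^1(\cA)^\vee$, of degree $-n>0$. The complex $j^*\TT_{[U/G]}$ is represented by $\cA\otimes(\g[1]\oplus T_U)$, which has no terms of positive degree. Therefore $\gamma$ is killed by the tensor square of the morphism
\begin{equation}\label{Ambient}\cE\longrightarrow j^*\TT_{[U/G]}[-1].\end{equation}
So it is enough to show that $\kappa$ factors through (\ref{Ambient}) in both arguments, and that each $\phi_\chi$ factors through its pullback.

Filter $\cC^1(\cA)$ by $\cA\otimes\g^*$ and then by the degrees of the generators. This is a finite filtration by dg submodules, and its quotients are shifted pullbacks of bundles on $[U/G]$. Dually, $\cE$ is a finite iterated extension of such pullbacks. The action of $\cE$ on each of them factors through (\ref{Ambient}). The Atiyah class is a natural transformation of exact functors, and traces are additive (\cite{May}). This proves the claim for $\kappa$. For $\phi_\chi$ we use the same argument, after pulling back by $y$ and taking the parts of weight $\chi$.\end{proof}

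With ghosts the first half of this proof fails, since $A$ has elements of positive degree.

\smallskip

To use the proposition we recall its ingredients for a Quot-stack. The Atiyah class of the universal sheaf identifies $\cE$ with the associative algebra ${\rm R}p_*\RHom(F,F)$ (\cite{STV}). Atiyah classes are compatible with duals, tensor products and ${\rm R}p_*$, so $\ad$ becomes the commutator (see also \cite{BD}). Up to a non-zero constant the symplectic form is the Serre duality pairing $\epsilon(ab)$, where $\epsilon\colon\cE\rightarrow\cO[-m]$ is the trace followed by integration over $Y$ (\cite{PTVV} \S2.1, \S2.3).

\begin{theorem}\label{NoGo} Let $Y$ be a Calabi--Yau manifold of dimension $m\geq3$. The following Quot-stacks have no strict model without ghosts.
\begin{enumerate}
\item Any Quot-stack containing the sheaves $\cO_Y\oplus L\oplus\cO_x$ for all $x\in Y$, where $L$ is a fixed very ample line bundle.
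\item The stack of $0$-dimensional sheaves of length $\ell\geq1$, if $m$ is even and the topological Euler characteristic $\chi(Y)$ is not $0$.
\end{enumerate}\end{theorem}
\begin{proof} In both cases we use a family parametrized by $B=Y$. The sheaves $\cO_x$ form the family $\cO_\Delta$ on $B\times Y$, and we put
\[\cH:={\rm R}p_*\RHom(\cO_\Delta,\cO_\Delta).\]
This is an algebra in perfect complexes on $B$, of rank $0$, with the perfect pairing $\epsilon(ab)$. Let $\gamma_\cH$ be the inverse of this pairing. We write $\int$ for the isomorphisms $H^m(B,\cO)\cong\C$ and $H^{2m}(B\times B,\cO)\cong\C$.

\smallskip

(1) Let $F_1$, $F_2$ be the constant families $\cO_Y$, $L$, and let $F_3:=\cO_\Delta$. Scaling the summands of $F_1\oplus F_2\oplus F_3$ defines $y\colon B\times{\rm B}\mathbb G_m^3\rightarrow X$. We have
\[y^*\cE=\bigoplus_{i,j}\cE_{ij},\qquad\cE_{ij}:={\rm R}p_*\RHom(F_i,F_j).\]
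The summands with $i\neq j$ have distinct non-zero weights. The part of weight $0$ is the orthogonal sum of $\cE_{11}$, $\cE_{22}$ and $\cE_{33}=\cH$. Let $\phi_1$, $\phi_2$ be the functionals corresponding to $\cE_{13}=\cO_B$ and $\cE_{23}=L^{-1}$. Since $\phi_1$ vanishes on $\cE_{22}$ and $\phi_2$ on $\cE_{11}$, only $\cH$ contributes to their pairing:
\[(\phi_1\otimes\phi_2)(\gamma)=\pm\phi_2(z),\]
where $z\in H^m(B,\cH)$ is defined by $\epsilon(az)=\phi_1(a)$.

Let $u\colon F_1\rightarrow F_3$ be the restriction to the diagonal. It generates $\cE_{13}$. Let $v\colon F_3\rightarrow F_1[m]$ be the dual generator of $\cE_{31}$, so that $\epsilon(uv)=1$. For $a\in\cH$ we have $au=\phi_1(a)u$, and hence $z=uv$. So $\phi_2(z)$ is the composite
\[L^{-1}=\cE_{23}\overset v\longrightarrow\cE_{21}[m]=H^m(Y,L^{-1})\otimes\cO_B\overset u\longrightarrow\cE_{23}[m]=L^{-1}[m].\]
Here we have used Kodaira vanishing. The second arrow is the evaluation. The first arrow is Serre dual to the map $\cE_{12}\rightarrow\cE_{32}[m]$ given by composition with $v$. Up to a non-zero constant this is the evaluation $H^0(Y,L)\otimes\cO_B\rightarrow L$. Hence $\phi_2(z)$ is a non-zero multiple of $\sum s_ks^k$, where $s_k$ and $s^k$ are dual bases of $H^0(Y,L)$ and $H^m(Y,L^{-1})$. We have $\int\sum s_ks^k=h^0(L)\neq0$, and Proposition \ref{Vanishing} applies.

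\smallskip

(2) Let $y\colon B\rightarrow X$ be given by $\cO_\Delta^{\oplus\ell}$, so that $y^*\cE=\cH\otimes{\rm Mat}_\ell(\C)$. Since $m$ is even, shifts by $m$ produce no signs, and $\gamma_\cH$ is symmetric. Let $\mu\in H^m(B,\cH)$ be the image of $\gamma_\cH$ under multiplication, and define
\[t\colon\cH\otimes\cH\longrightarrow\cO_B,\qquad t(a,b):=\tr(x\mapsto axb).\]
The inverse of the trace form on matrices is $\sum e_{ij}\otimes e_{ji}$. Expanding the two commutators in $\kappa$ we find
\begin{equation}\label{Theta} y^*\kappa(\gamma)=\ell^3\left(t(\mu,1)+t(1,\mu)\right)-2\ell\,t(\gamma_\cH).\end{equation}
Consider the graded algebra $\mathbf H:=H^*(B,\cH)=\Ext^*(\cO_\Delta,\cO_\Delta)$. By Serre duality on $B$ the symmetric pairing $\langle\alpha,\beta\rangle:=\int\epsilon(\alpha\beta)$ on $\mathbf H$ is perfect. Let $\sum\alpha_k\otimes\alpha^k$ be its inverse.

\begin{lemma} There is a constant $\nu\neq0$, such that $t(a,b)=\nu\sum\epsilon(a\alpha_k)\,\epsilon(\alpha^kb)$.\end{lemma}
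\begin{proof} Let $\cK$ be the perfect complex on $B\times B$ formed by ${\rm RHom}_Y(\cO_{x'},\cO_x)$ for $(x,x')\in B\times B$. It is a left module over the first pullback of $\cH$ and a right module over the second one. The trace of the two-sided action defines $\tilde t\colon\cH\boxtimes\cH\rightarrow\cO_{B\times B}$, which restricts to $t$ on the diagonal. By Serre duality and the K\"unneth formula $\tilde t$ is determined by the numbers $\int\tilde t(\alpha\boxtimes\beta)$, where $\alpha,\beta\in\mathbf H$ have total degree $2m$.

By convolution an element of $\mathbf H$ acts on every family of sheaves on $Y$, naturally and linearly over the base. Therefore its left and right actions on $\cK$ coincide, and
\[\textstyle\int\tilde t(\alpha\boxtimes\beta)=\int\tr(\alpha\beta\,|\,\cK).\]
The functor sending a sheaf $M$ on $Y$ to the family ${\rm RHom}_Y(\cO_{x'},M)$ is the shift by $-m$. So $\cK\cong\cO_\Delta[-m]$, and the left action is an isomorphism $\mathbf H\cong\Ext^*(\cK,\cK)$. The space $\mathbf H^{2m}$ is dual to $\mathbf H^0=\C$. The functional $\int\tr(-\,|\,\cK)$ on it is Serre dual to the identity of $\cK$, so it is not $0$. Hence it equals $\nu\int\epsilon$ for some $\nu\neq0$, i.e.\ $\int\tilde t(\alpha\boxtimes\beta)=\nu\langle\alpha,\beta\rangle$.

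The morphism $a\boxtimes b\mapsto\nu\sum\epsilon(a\alpha_k)\boxtimes\epsilon(\alpha^kb)$ gives the same numbers, so it equals $\tilde t$. Now we restrict to the diagonal.\end{proof}

The map $\epsilon\colon\mathbf H\rightarrow H^{*-m}(B,\cO)$ is adjoint to the unit $H^*(B,\cO)\rightarrow\mathbf H$. Therefore the first factors of the tensor $\sum\alpha_k\otimes\epsilon(\alpha^k)$ can be taken in the image of the unit. By the lemma $t(\mu,1)$ is then a multiple of $\epsilon(\mu)={\rm rank}\,\cH=0$. In the same way $t(1,\mu)=0$.

For the last term in (\ref{Theta}) the lemma gives $t(\gamma_\cH)=\nu\sum\epsilon(\alpha_k\alpha^k)$. The contraction of a symmetric pairing with its inverse is the super-dimension. So
\[\textstyle\int t(\gamma_\cH)=\nu\sum_i(-1)^i\dim\mathbf H^i=\nu\sum_q(-1)^q\chi(Y,\Lambda^qT_Y)=\nu\,\chi(Y).\]
Altogether $\int y^*\kappa(\gamma)=-2\ell\nu\,\chi(Y)\neq0$, and Proposition \ref{Vanishing} applies.\end{proof}

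\begin{remark} For a smooth sextic fourfold $\chi(Y)=2610$. So already the stack of its skyscraper sheaves, whose classical truncation is the smooth stack $Y\times{\rm B}\mathbb G_m$, has a strict model with ghosts and none without.\end{remark}

\end{document}
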